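\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\bT}{\mathbf T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Turning point principle for heat-conducting stars]{Turning point principle for the stability of viscous and heat-conducting gaseous stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

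\begin{abstract}
We count the unstable modes of non-rotating stars for the Navier--Stokes--Fourier--Poisson system. The equation of state is general, the star is surrounded by vacuum or by a constant pressure, and the transport coefficients may degenerate. The perturbations need no symmetry and the star may be a turning point. Without heat conduction the count equals the inviscid one. With heat conduction it equals the count at frozen temperature, lowered by one exactly when the heat capacity of the star is nonpositive. This gives a turning point principle which contains the theorem of Cheng, Lin and Wang for barotropic stars. In contrast with that case, the count can exceed the inviscid one by any amount. For spherically symmetric motions with constant coefficients, we prove that the count at a nondegenerate star is the dimension of the unstable manifold and the codimension of the stable manifold of the nonlinear flow. In the same setting, an isolated star is Lyapunov stable if and only if it locally maximizes the entropy at fixed mass and energy.
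\end{abstract}

\maketitle

\section{Introduction}

A self-gravitating gas with viscosity and heat conduction obeys the Navier--Stokes--Fourier--Poisson system
\begin{equation}\label{NSFP}
\begin{cases}
\rho_t+\nabla\cdot(\rho\bu)=0&\text{in }\Omega(t),\\
\rho(\bu_t+\bu\cdot\nabla\bu)+\nabla P=\nabla\cdot\bT(\bu)-\rho\nabla V&\text{in }\Omega(t),\\
\rho\theta(s_t+\bu\cdot\nabla s)=\nabla\cdot(\kappa\nabla\theta)+\bT(\bu):\nabla\bu&\text{in }\Omega(t),\\
\Delta V=4\pi\rho 1_{\Omega(t)},\quad V\to0\text{ at infinity}&\text{in }\mathbb R^3.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$, the temperature $\theta$ and the potential $V$. The viscous stress is
\[
\bT(\bu)=\nu_1\big(\nabla\bu+\nabla\bu^T-\tfrac23(\nabla\cdot\bu)I\big)+\nu_2(\nabla\cdot\bu)I .
\]
The surface moves with the gas, is insulated, and bears a constant pressure $p_e\ge0$:
\[
\bT(\bu)\bn=(P-p_e)\bn,\qquad \kappa\,\partial_{\bn}\theta=0\qquad\text{on }\partial\Omega(t).
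\]
The pressure, entropy, internal energy and Gibbs energy come from a free energy $f(\rho,\theta)$:
\[
P=\rho^2f_\rho,\qquad s=-f_\theta,\qquad e=f+\theta s,\qquad g=f+P/\rho .
\]
We assume the following throughout.

\smallskip
\noindent(P1) $f\in C^2((0,\infty)^2)$, the derivative $P_{\rho\theta}$ exists and is continuous, $P_\rho>0$ and $s_\theta>0$.

\noindent(P2) If $p_e=0$, there is $\gamma>1$ such that $P\to0$, $P_\rho\sim\rho^{\gamma-1}$ and $|P_{\rho\theta}|\lesssim\rho^{\gamma-1}$ as $\rho\to0$, locally uniformly in $\theta$. In this case $s$ and $s_\theta$ also extend continuously to $\rho=0$, with $s_\theta>0$.

\noindent(P3) $\nu_1,\nu_2,\kappa$ are continuous nonnegative functions of $(\rho,\theta)\in[0,\infty)\times(0,\infty)$. Either $\kappa\equiv0$, or $\kappa>0$ for $\rho>0$.

\smallskip
The gas is barotropic if $P_\theta\equiv0$. With constant viscosities, $(\rho,\bu)$ then solves the Navier--Stokes--Poisson system and the temperature is passive.

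Heat conduction forces a static state to have constant temperature. By a \emph{star} we mean a static solution with constant $\theta$ and a radial density on a ball $\Omega$ of radius $R$. Its surface density $\rho_b$ is zero if $p_e=0$, and is the positive root of $P(\rho_b,\theta)=p_e$ otherwise. A star is determined by its center density $\mu$ and its temperature $\theta$. Let $\mathcal U$ be the set of pairs $(\mu,\theta)$ that occur. The hydrostatic equation says that $\chi=g+V$ is constant in $\Omega$. The set $\mathcal U$ is open, and the functions
\[
M=\int_\Omega\rho,\quad S=\int_\Omega\rho s,\quad E=\int_\Omega\big(\rho e+\tfrac12\rho V+p_e\big),\quad \chi=g(\rho_b,\theta)-\frac MR
\]
are $C^1$ on it (Lemma \ref{lem:family}). The \emph{heat capacity} of the star is
\[
\cC=\theta\,(S_\theta+aS_\mu)\quad\text{if }M_\theta+aM_\mu=0\text{ for some }a\in\mathbb R,\qquad \cC=+\infty\quad\text{otherwise}.
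\]
By \eqref{maxwell} below, the value does not depend on the choice of $a$.

For barotropic stars in vacuum, Lin and Zeng \cite{LZ} proved that the number of unstable modes of the Euler--Poisson system can be read from the mass--radius curve. Cheng, Lin and Wang \cite[Theorem 1.1]{CLW1} proved that constant viscosities do not change this number, for radial perturbations, $\frac65<\gamma<2$ and $M_\mu\ne0$. In \cite{CLW2} they included the mass extrema and counted the axisymmetric modes of rigidly rotating stars. They then constructed strong unstable manifolds \cite{CLW3} and proved axisymmetric nonlinear stability with sharp rates \cite{CLW4}, following the radial results of \cite{JT,LXZ}. Turning point principles are also known for inviscid non-isentropic stars \cite{LWZ} and inviscid liquid stars \cite{Lam}. None of these works allows heat conduction.

In the physics literature, isothermal spheres are classified by thermodynamic criteria \cite{Ant,Bon,LBW}, and Katz \cite{Katz} counts the negative directions of a thermodynamic potential by the turns of a curve of conjugate variables. Chavanis \cite{Chav} and Sormani and Bertin \cite{SB} matched the onset of radial instability in fluid models of an ideal gas with these criteria. We know of no earlier theorem which counts the unstable eigenvalues of \eqref{NSFP}.

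Fix a star $(\rho_0,\theta_0)$, with pressure $P_0$ and potential $V_0$. Evaluate the transport coefficients and the functions
\[
h=P_\rho/\rho,\qquad \Lambda=\rho P_\rho,\qquad b=P_\theta,\qquad c=\rho s_\theta
\]
at $(\rho_0,\theta_0)$. In terms of the displacement $\xi$ and the temperature perturbation $\vartheta$, the linearization of \eqref{NSFP} is
\begin{equation}\label{lin}
\begin{cases}
\rho_0\xi_{tt}+\rho_0\nabla\big(\tilde V-h\nabla\cdot(\rho_0\xi)\big)+\nabla(b\vartheta)=\nabla\cdot\bT(\xi_t)&\text{in }\Omega,\\
c\vartheta_t+b\nabla\cdot\xi_t=\theta_0^{-1}\nabla\cdot(\kappa\nabla\vartheta)&\text{in }\Omega,\\
\Delta\tilde V=-4\pi\nabla\cdot(\rho_01_\Omega\xi)&\text{in }\mathbb R^3,\\
\bT(\xi_t)\bn=(b\vartheta-\Lambda\nabla\cdot\xi)\bn,\quad\kappa\,\partial_{\bn}\vartheta=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Its weak formulation is given in Section \ref{s3}. The \emph{number of unstable modes} is the total algebraic multiplicity of the eigenvalues with positive real part. No symmetry is imposed on the modes. We denote this number by
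\begin{itemize}
\item $n^u_{EP}$ if $\nu_1=\nu_2=\kappa=0$;
\item $n^u_{NSP}$ if $\kappa\equiv0$, with arbitrary viscosities;
\item $n^u_{NSFP}$ if $\kappa>0$, with arbitrary viscosities.
\end{itemize}
Let $n^u_{iso}$ be the value of $n^u_{EP}$ for the barotropic law $P(\cdot,\theta_0)$, in which the temperature is frozen. This is the number studied in \cite{LZ,CLW1}, and Lemma \ref{lem:angle} computes it in the present generality. Our main theorem is the following.

\begin{theorem}\label{main}
Assume (P1)--(P3). For every star, the unstable eigenvalues of \eqref{lin} are real and semisimple, and their eigenfunctions are spherically symmetric. The numbers above are finite, do not depend on the values of the transport coefficients, and satisfy
\begin{equation}\label{count}
n^u_{EP}=n^u_{NSP}\le n^u_{NSFP}=
\begin{cases}
n^u_{iso}&\text{if }\cC>0,\\
n^u_{iso}-1&\text{if }\cC\le0.
\end{cases}
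\end{equation}
\end{theorem}

This formula yields the turning point principle. A prime denotes the derivative with respect to a regular parameter of a curve in $\mathcal U$.

\begin{corollary}\label{tpp}
(i) Along a level curve of $S$ on which $\nabla S\ne0$, the vector $(\chi',M')$ never vanishes. The number $n^u_{NSFP}$ is locally constant where $M'\ne0$. If it equals $n$ at a point where $M'=0$, then at nearby points of the curve
\[
n^u_{NSFP}=n+1\quad\text{if }M'\chi'>0,\qquad n^u_{NSFP}=n\quad\text{if }M'\chi'\le0 .
\]
Thus one mode is gained when the curve $(\chi,M)$ turns counterclockwise through a mass extremum, and one is lost when it turns clockwise.

(ii) Along a level curve of $M$ on which $\nabla M\ne0$, the same holds with $(\theta,E)$ in place of $(\chi,M)$.
\end{corollary}

\begin{remark}
For a barotropic gas $S=Ms(\theta)$, so $\cC>0$ and all four numbers coincide. Hence Theorem \ref{main} contains \cite[Theorem 1.1]{CLW1}. Replacing $f$ by $f+\bar s\theta$ does not change \eqref{NSFP}, so part (i) also applies to the curves $S=\bar sM$, with $\chi+\bar s\theta$ in place of $\chi$. For a barotropic gas $\theta$ is constant on these curves, and $\chi'=MR'/R^2$ where $M'=0$. This is the mass--radius rule of \cite{LZ,CLW1}. Part (ii) is the dynamical form of the rule of Katz.
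\end{remark}

The equality between the dissipative and inviscid counts does not survive heat conduction. In fact the inequality in \eqref{count} is the only general relation between them.

\begin{theorem}\label{sharp}
Let $f=\theta(\varphi(\rho)-c_v\ln\theta)$ with $c_v>0$. Consider either
\begin{itemize}
\item[(a)] the ideal gas $\varphi=\ln\rho$, with $p_e>0$; or
\item[(b)] $\varphi=2\ln(1+\sqrt\rho)$, with $p_e=0$.
\end{itemize}
If $c_v\le3$, then $n^u_{EP}=0$ for every star, while $n^u_{NSFP}\to\infty$ as $\mu\to\infty$ at fixed $\theta$. In both cases, for all integers $0\le j\le k$ there are $c_v>0$ and a star with $n^u_{EP}=j$ and $n^u_{NSFP}=k$.
\end{theorem}

We outline the proof of Theorem \ref{main}. Eliminating $\vartheta$ from the eigenvalue problem gives an operator function of $\lambda$ which contains the resolvent of the conduction operator. It is not a quadratic pencil, so the Kelvin--Tait--Chetaev theorems of \cite{CLW1,CLW2} do not apply. It is, however, increasing for $\lambda>0$, and its limit at $\lambda=0$ depends only on the kernel of the conduction operator. When $\kappa>0$, this limit is the isothermal energy plus a term of rank one, which expresses the conservation of total entropy by the linear flow. Total angular momentum plays a similar role in \cite{CLW2}. We compute the index of the limit by differentiating the two-parameter family of stars.

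We also prove nonlinear versions of the count. They are restricted to spherically symmetric motions, constant positive transport coefficients and constant specific heat, and they give no rate of convergence as $t\to+\infty$. Put
\[
\cJ=M_\mu S_\theta-M_\theta S_\mu .
\]
Theorem \ref{thm:manifolds} shows that if $\cJ\ne0$, then the data whose solutions stay near the star form a Lipschitz manifold of codimension $n^u_{NSFP}$, and all these solutions converge. The solutions which tend to the star as $t\to-\infty$ form a Lipschitz manifold of dimension $n^u_{NSFP}$. For barotropic stars, decay on a set of finite codimension was anticipated in the introduction of \cite{CLW1}. Degenerate stars are treated in Theorem \ref{thm:entropy}: an isolated star is Lyapunov stable exactly when it is a local entropy maximum, and a star at an energy extremum of the fixed-mass family is unstable. The proofs use no spectral gap on the stable side, and so they cover the vacuum boundary.

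Section \ref{s2} contains the abstract counting theorem. Theorems \ref{main} and \ref{sharp} and Corollary \ref{tpp} are proved in Section \ref{s3}. Section \ref{s4} treats nonlinear stability, and Section \ref{s5} treats the invariant manifolds. The appendix proves a resolvent estimate.

\textbf{Notations.} The relation $A\lesssim B$ means $A\le CB$ with $C$ depending only on the star and the coefficients, and $A\sim B$ means $A\lesssim B\lesssim A$. For a Hermitian form $L$ we write $L[\xi]=L[\xi,\xi]$. Its index $n^-(L)$ is the largest dimension of a subspace on which it is negative definite.

\section{Kelvin--Tait--Chetaev theorem with thermal coupling}\label{s2}

We study the system
\begin{equation}\label{abs}
\xi_{tt}+D\xi_t+L\xi=B^*\vartheta,\qquad \vartheta_t+K\vartheta+B\xi_t=0
\end{equation}
under the following assumptions.

\smallskip
\noindent(A1) $\cV$, $X$, $H$ are complex Hilbert spaces, and $\cV$ is continuously embedded in $X$.

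\noindent(A2) $L$ and $D$ are bounded Hermitian forms on $\cV$, and $D\ge0$. For some $m_0>0$,
\[
L[\xi]\ge-m_0\|\xi\|_X^2,\qquad L[\xi]+D[\xi]+(m_0+1)\|\xi\|_X^2\sim\|\xi\|_\cV^2 .
\]
\noindent(A3) $B:\cV\to H$ is bounded, and $K$ is a nonnegative self-adjoint operator on $H$.

\smallskip
The two equations are understood in the duals of $\cV$ and $\operatorname{Dom}K^{1/2}$. Let $n^u$ be the total algebraic multiplicity of the unstable eigenvalues. That is, $n^u$ is the dimension of the span of all solutions $e^{\lambda t}p(t)$, where $\Re\lambda>0$ and $p$ is a polynomial with coefficients in $\cV\times\operatorname{Dom}K^{1/2}$. Let $\Pi$ be the orthogonal projection of $H$ onto $\ker K$, and put
\begin{align*}
L_K[\xi]&=L[\xi]+\|\Pi B\xi\|_H^2,\\
\cT(\lambda)[\xi]&=\lambda^2\|\xi\|_X^2+\lambda D[\xi]+L[\xi]+\big\langle\lambda(\lambda+K)^{-1}B\xi,B\xi\big\rangle_H .
\end{align*}
We identify bounded forms on $\cV$ with operators on $\cV$.

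\begin{theorem}\label{KTC}
Assume (A1)--(A3) and $n^-(L_K)<\infty$. Then $n^u=n^-(L_K)$. The unstable eigenvalues are real and semisimple, and $\cT(\lambda)$ is invertible at every other point of the open right half plane.
\end{theorem}

No compactness, no coercivity of $D$, and no condition on $\ker L$ is required. Counting the zeros of a monotone operator function by its index, as in Step 3 below, is a classical device; see for instance \cite{Vla}.

\begin{proof}
The function $e^{\lambda t}(\xi,\vartheta)$ solves \eqref{abs} if and only if
\[
\vartheta=-\lambda(\lambda+K)^{-1}B\xi,\qquad \cT(\lambda)\xi=0 .
\]

\textbf{(Step 1).} Let $\Re\lambda>0$. The nonnegative spectral subspace of $L_K$ has finite codimension, and on it
\begin{equation}\label{coer}
\Re\big(\lambda^{-1}\cT(\lambda)[\xi]\big)\ge\Re\lambda\,\|\xi\|_X^2+D[\xi]+\Re(\lambda^{-1})L_K[\xi]\ge C_\lambda^{-1}\|\xi\|_\cV^2 .
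\end{equation}
Hence $\cT(\lambda)$ is Fredholm of index zero. By the spectral theorem,
\[
\Im\cT(\lambda)[\xi]=\Im\lambda\,\Big(2\Re\lambda\,\|\xi\|_X^2+D[\xi]+\|K^{1/2}(\lambda+K)^{-1}B\xi\|_H^2\Big).
\]
So $\cT(\lambda)$ is injective, and therefore invertible, when $\lambda$ is not real.

\textbf{(Step 2).} Suppose that $\lambda>0$ and that $e^{\lambda t}p(t)$ is a solution with $\deg p\ge1$. Applying $\partial_t-\lambda$ repeatedly, we may assume $p=t(\xi_0,\vartheta_0)+(\xi_1,\vartheta_1)$ with $\xi_0\ne0$. Elimination of $\vartheta_0$ and $\vartheta_1$ gives
\[
\cT(\lambda)\xi_0=0,\qquad \cT(\lambda)\xi_1+\cT'(\lambda)\xi_0=0 .
\]
Since $\cT(\lambda)$ is self-adjoint, $\cT'(\lambda)[\xi_0]=0$. This is impossible, because
\begin{equation}\label{mono}
\cT'(\lambda)[\xi]=2\lambda\|\xi\|_X^2+D[\xi]+\|K^{1/2}(\lambda+K)^{-1}B\xi\|_H^2>0\qquad(\xi\ne0).
\end{equation}
Thus $n^u=\sum_{\lambda>0}\dim\ker\cT(\lambda)$.

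\textbf{(Step 3).} Put $N(\lambda)=n^-(\cT(\lambda))$ for $\lambda>0$. Fix $\lambda_0>0$, and let $\cV_-\oplus\cV_0\oplus\cV_+$ be the decomposition of $\cV$ according to the sign of $\cT(\lambda_0)$. By \eqref{coer}, the first two spaces have finite dimension and $\cT(\lambda_0)$ is coercive on the third. We now use \eqref{mono} and norm continuity. For $\lambda$ slightly below $\lambda_0$, the form $\cT(\lambda)$ is negative on $\cV_-\oplus\cV_0$ and positive on $\cV_+$. For $\lambda$ slightly above $\lambda_0$, it is negative on $\cV_-$ and positive on $\cV_0\oplus\cV_+$. So $N$ is locally constant, except that it drops by $\dim\ker\cT(\lambda_0)$ at each eigenvalue $\lambda_0$.

For $\lambda^2>m_0$ the form $\cT(\lambda)$ is positive. For all $\lambda>0$ we have $\cT(\lambda)\ge L_K$. As $\lambda\downarrow0$, the operator $\lambda(\lambda+K)^{-1}$ tends strongly to $\Pi$, so $\cT(\lambda)\to L_K$ on each finite-dimensional subspace. Hence $N(\lambda)=n^-(L_K)$ for small $\lambda$, and the drops add up to $n^-(L_K)$.
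\end{proof}

\section{The turning point principle for heat-conducting stars}\label{s3}

\subsection{Reduction to a radial index}
Let $r=|\mathbf x|$, and let $m(r)$ be the mass of the star within radius $r$. Then
\[
h\rho_0'=-V_0',\qquad V_0'=m/r^2\sim r,\qquad P_0'=-\rho_0V_0' .
\]
Put $\alpha=1/(\gamma-1)$ if $p_e=0$, and $\alpha=0$ if $p_e>0$. From (P1) and (P2) we get
\begin{equation}\label{sizes}
\rho_0\sim c\sim(R-r)^\alpha,\qquad |b|\lesssim\Lambda\lesssim\rho_0,\qquad \int_r^R\rho_0\lesssim\Lambda(r),\qquad |b'|+|P_0'|\lesssim r\rho_0 .
\end{equation}

To treat interior and surface perturbations of the density together, we introduce the finite measure
\[
d\sigma=h^{-1}\,d\mathbf x\big|_\Omega+\rho_bV_0'(R)^{-1}\,dA\big|_{\partial\Omega}
\]
and the space $Z=L^2(\sigma)$, with inner product $\langle\cdot,\cdot\rangle$. Let $Z_r$ be the radial part of $Z$, and let $Z_0=\{\psi\in Z_r:\langle\psi,1\rangle=0\}$. Define
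\[
V[\psi](\mathbf x)=-\int\frac{\psi(\mathbf y)\,d\sigma(\mathbf y)}{|\mathbf x-\mathbf y|},\qquad \cL\psi=\psi+V[\psi].
\]
The next lemma is a form of the Antonov--Lebovitz theorem; compare \cite{LZ,Lam}.

\begin{lemma}\label{lem:nonradial}
The operator $\cL$ is bounded and self-adjoint on $Z$. It is a compact perturbation of the identity on $Z_r$, and it is nonnegative on $Z_r^\perp$.
\end{lemma}

\begin{proof}
Let $\beta=-d(\rho_01_{[0,R)})$, a positive measure on $(0,R]$ with an atom $\rho_b$ at $R$. The radial factor of $\sigma$ is $r^2d\beta/V_0'$. On spherical harmonics of degree $l$, the operator $-V[\cdot]$ has the kernel
\[
k_l(r,r')=\frac{4\pi}{2l+1}\,\frac{\min(r,r')^l}{\max(r,r')^{l+1}}
\]
with respect to this factor. The kernel $k_0$ is square integrable. For $l\ge1$ we have $0\le k_l\le k_1$, and an integration by parts gives
\[
\int k_1(r,r')\,V_0'(r')\,\frac{r'^2\,d\beta(r')}{V_0'(r')}=\frac{4\pi}{r^2}\int_0^r r'^2\rho_0\,dr'=V_0'(r).
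\]
By Schur's test, the operator with kernel $k_l$ has norm at most one.
\end{proof}

For $\xi\in C^1(\bar\Omega)^3$ define $\Psi\xi\in Z$ by
\[
\Psi\xi=\xi\cdot\nabla V_0-\rho_0h\,\nabla\cdot\xi\quad\text{in }\Omega,\qquad \Psi\xi=\xi\cdot\nabla V_0\quad\text{on }\partial\Omega .
\]
Then $\Psi\xi\,d\sigma=-\nabla\cdot(\rho_01_\Omega\xi)$ as distributions on $\mathbb R^3$. Let $X=L^2(\rho_0\,d\mathbf x)^3$ and $H=L^2(c\,d\mathbf x)$, and put
\begin{gather*}
L[\xi]=\langle\cL\Psi\xi,\Psi\xi\rangle,\qquad D[\xi]=\int_\Omega\bT(\xi):\nabla\bar\xi,\\
B\xi=\frac bc\,\nabla\cdot\xi,\qquad K[\vartheta]=\frac1{\theta_0}\int_\Omega\kappa|\nabla\vartheta|^2 .
\end{gather*}
Testing \eqref{lin} with $C^1(\bar\Omega)$ functions and using the boundary conditions gives exactly \eqref{abs}. We take for $\cV$ the completion of $C^1(\bar\Omega)^3$ in the norm given by $\|\xi\|_X^2+\|\Psi\xi\|_Z^2+D[\xi]$. We take for $K$ the operator associated with the closure of the form $K[\cdot]$ on $C^1(\bar\Omega)$. This is the weak formulation of \eqref{lin}.

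These forms are closable. Indeed, suppose that a sequence tends to zero in $X$ or $H$. Then $\Psi\xi\,d\sigma$ tends to zero in distributions on $\mathbb R^3$, and the gradients tend to zero in distributions on each of the open sets where $\nu_1$, $\nu_2$ or $\kappa$ is positive. So any limit in the corresponding weighted $L^2$ space vanishes. In particular (A1) holds. Assumption (A2) follows from
\[
0\le\|\Psi\xi\|_Z^2-L[\xi]=\frac1{4\pi}\int_{\mathbb R^3}|\nabla\tilde V|^2\le4\pi\int_\Omega\rho_0^2|\xi|^2 .
\]
Assumption (A3) follows from \eqref{sizes}, since
\[
\|B\xi\|_H^2\lesssim\int_\Omega\rho_0\,|\rho_0h\nabla\cdot\xi|^2\lesssim\|\xi\|_X^2+\|\Psi\xi\|_Z^2 .
\]

Put $c_0=\int_\Omega c$ and $\ell(\xi)=\int_\Omega b\,\nabla\cdot\xi$. If $\kappa\equiv0$, then $\ker K=H$. If $\kappa>0$, then $\ker K$ consists of the constants. The form $L_K$ is accordingly
\[
L_{ad}[\xi]=L[\xi]+\int_\Omega\frac{b^2}{c}|\nabla\cdot\xi|^2\qquad\text{or}\qquad L_S[\xi]=L[\xi]+\frac{|\ell(\xi)|^2}{c_0},
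\]
and $L\le L_S\le L_{ad}$.

All these forms are invariant under rotations. So they split along the decomposition of a field into its rotational average, which is a radial field, and the remainder. By Lemma \ref{lem:nonradial} they are nonnegative on the remainder and have finite index on the radial part. By density, their indices can be computed on radial $C^1$ fields, whatever the viscosities are. Theorem \ref{KTC} now gives
\begin{equation}\label{indices}
n^u_{EP}=n^u_{NSP}=n^-(L_{ad})\le n^-(L_S)=n^u_{NSFP},\qquad n^u_{iso}=n^-(L).
\end{equation}
For $\lambda>0$ the form $\cT(\lambda)$ also splits, and it is positive on the remainder. Hence all unstable modes are radial.

We write a radial field as $\xi(r)\mathbf x/r$, and work with real functions from now on. For such a field $L[\xi]=\|\Psi\xi\|_Z^2-4\pi\int\rho_0^2\xi^2$. Integrating by parts and using $r^2P_0'=-\rho_0m$, we find
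\begin{align}
L[\xi]&=\int_\Omega\Big(\Lambda(\nabla\cdot\xi)^2+\frac{4P_0'}{r}\xi^2\Big)d\mathbf x\label{Lrad}\\
&=\int_\Omega\Big(\big(\Lambda-\tfrac43(P_0-p_e)\big)(\nabla\cdot\xi)^2+\tfrac43(P_0-p_e)\big(\xi'-\xi/r\big)^2\Big)d\mathbf x .\label{Lrad2}
\end{align}

Let $s_b=s(\rho_b,\theta_0)$. Define the bounded function $\varsigma\in Z_r$ by
\[
\varsigma=(\rho s)_\rho=s-b/\rho_0\quad\text{in }\Omega,\qquad \varsigma=s_b\quad\text{on }\partial\Omega .
\]
Since $\rho_0\nabla\varsigma=-\nabla b$ in $\Omega$, an integration by parts gives $\ell(\xi)=\langle\Psi\xi,\varsigma\rangle$.

The map $\Psi$ sends the radial $C^1$ fields onto a dense subspace of $Z_0$. To see this, let $\psi\in Z_r$ be orthogonal to the image. Compactly supported fields show that $\psi$ is constant in $\Omega$. If $\rho_b>0$, the other fields show that $\psi$ takes the same value on $\partial\Omega$. We conclude that
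\begin{equation}\label{indZ}
n^u_{iso}=n^-(\cL|_{Z_0}),\qquad n^u_{NSFP}=n^-(\cL_S|_{Z_0}),\qquad \cL_S[\psi]:=\langle\cL\psi,\psi\rangle+\frac{\langle\psi,\varsigma\rangle^2}{c_0}.
\end{equation}

\subsection{The family of stars}
A dot denotes the derivative in a direction $(\dot\mu,\dot\theta)$ at the fixed star. To each direction we attach the function $\psi$ equal to $h\dot\rho$ in $\Omega$ and to $V_0'(R)\dot R$ on $\partial\Omega$. The functions attached to the two coordinate directions are called $\psi^\mu$ and $\psi^\theta$.

\begin{lemma}\label{lem:family}
The set $\mathcal U$ is open, and $R,M,S,E,\chi\in C^1(\mathcal U)$. For every direction, $\psi$ is bounded and
\begin{equation}\label{variations}
\cL\psi=\dot\chi+\dot\theta\varsigma,\quad \dot M=\langle\psi,1\rangle,\quad \dot S=\langle\psi,\varsigma\rangle+c_0\dot\theta,\quad \dot E=\theta\dot S+\chi\dot M .
\end{equation}
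Conversely, if $\psi\in Z_r$ and $\cL\psi=a_1+a_2\varsigma$ with constants $a_1,a_2$, then $\psi$ is attached to a direction with $\dot\theta=a_2$. Finally,
\begin{equation}\label{maxwell}
S_\mu=\chi_\mu M_\theta-\chi_\theta M_\mu .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=g(\rho,\theta)-g(\rho_b,\theta)$ and write $\rho=F(y,\theta)$. We have $g_\rho=h$, $g_\theta=-(\rho s)_\rho$ and $\frac d{d\theta}g(\rho_b(\theta),\theta)=-s_b$. Hence
\[
F_y=1/h,\qquad F_\theta=\big((\rho s)_\rho-s_b\big)/h .
\]
If $p_e=0$, then $F_\theta=O(F)$ by (P2). So $F$ and $F_\theta$ are continuous up to $y=0$ in both cases.

A star solves $y'=-m/r^2$, $m'=4\pi r^2F(y,\theta)$. The equivalent Volterra equation gives $C^1$ dependence on $(\mu,\theta)$ as long as $y>0$. Near the surface $y'<0$, and we take $y$ as the independent variable. The resulting system for $(r,m)$ is continuous up to $y=0$, together with its derivatives in $(r,m,\theta)$. It follows that $\mathcal U$ is open, that $R,M,\chi$ are $C^1$, and that $y(r;\mu,\theta)$ is $C^1$ up to the surface.

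In particular $h\dot\rho=\dot y+(\varsigma-s_b)\dot\theta$ is bounded. The function $1/h$ is bounded if $p_e>0$, and is $O((R-r)^{\alpha-1})$ if $p_e=0$, locally uniformly in the parameters. So $\dot\rho$ is uniformly integrable, and the integrals defining $M,S,E,V$ are $C^1$ and may be differentiated under the integral sign. The derivative of the measure $\rho1_\Omega\,d\mathbf x$ is $\psi\,d\sigma$. This gives the last three identities in \eqref{variations}. The first follows by differentiating $g+V=\chi$ in $\Omega$ and $g(\rho_b,\theta)+V(R)=\chi$ on the surface.

For the converse, we subtract $a_2\psi^\theta$ and may assume $a_2=0$. Then $\psi=a_1-V[\psi]$ is continuous on $\bar\Omega$ and is a regular radial solution of $\Delta\psi+4\pi\psi/h=0$. It is therefore determined by $\psi(0)$. Since $\psi^\mu(0)=h(0)>0$, it is a multiple of $\psi^\mu$. Identity \eqref{maxwell} is the symmetry $\langle\cL\psi^\mu,\psi^\theta\rangle=\langle\psi^\mu,\cL\psi^\theta\rangle$.
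\end{proof}

\begin{lemma}\label{lem:kernel}
If $\cJ\ne0$, the form $\cL_S$ on $Z_0$ has trivial kernel.
\end{lemma}

\begin{proof}
An element $\psi$ of the kernel solves $\cL\psi=a_1+a_2\varsigma$ with $a_2=-\langle\psi,\varsigma\rangle/c_0$. By Lemma \ref{lem:family} it is attached to a direction with $\dot M=\dot S=0$. This direction is zero.
\end{proof}

\begin{lemma}\label{lem:angle}
The vector $(\chi_\mu,M_\mu)$ never vanishes. It has a continuous argument $\omega:\mathcal U\to(0,\infty)$ such that $n^u_{iso}=\lceil\omega/\pi\rceil-1$.
\end{lemma}

\begin{proof}
Use $\tau=\sigma(\{|\mathbf x|<r\})\in[0,\tau_0]$ as the radial variable. Represent the surface by the interval $[\tau_0,\tau_1]$, where $\tau_1=\sigma(\bar\Omega)$. For $\psi\in Z_r$ put $q(\tau)=\int_0^\tau\psi$. This identifies $Z_0$ with the functions $q\in H^1_0(0,\tau_1)$ that are affine on $[\tau_0,\tau_1]$, and
\begin{equation}\label{sturm}
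\langle\cL\psi,\psi\rangle=\int_0^{\tau_1}(q_\tau^2-Wq^2)\,d\tau .
\end{equation}
Here $W\,d\tau=dr/r^2$ on $(0,\tau_0)$, and $W=0$ beyond $\tau_0$. Note that $\int\tau W\,d\tau<\infty$. Removing the condition that $q$ be affine adds the orthogonal summand $H^1_0(\tau_0,\tau_1)$, on which the form is positive. So the index does not change.

Now take $\psi=\psi^\mu$. It equals $\chi_\mu-V[\psi]$, so it is continuous, and $q_\tau=\psi$, $\psi_\tau=-Wq$. The vector $(\psi,q)$ starts on the positive horizontal axis and never vanishes. Its argument is nondecreasing, and crosses each multiple of $\pi$ with derivative one. Its final value is $(\chi_\mu+M_\mu/R,M_\mu)$. Continue the path horizontally to $(\chi_\mu,M_\mu)$, and let $\omega$ be the final argument. The path depends continuously on $(\mu,\theta)$, and so does $\omega$. The function $q$ has exactly $k=\lceil\omega/\pi\rceil-1$ zeros in $(0,\tau_1)$.

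It remains to run Sturm's argument. If $\phi$ has compact support in one of the $k+1$ nodal intervals of $q$, then
\[
\int(\phi_\tau^2-W\phi^2)=\int q^2\big((\phi/q)_\tau\big)^2\ge0 .
\]
By density, \eqref{sturm} is nonnegative on the functions vanishing at the $k$ zeros. So the index is at most $k$. The restrictions of $q$ to the first $k$ nodal intervals span a $k$-dimensional space on which the form vanishes. If the index were less than $k$, this space would contain a nonzero element of the nonnegative spectral subspace, and hence of the kernel. Such an element solves $\phi_{\tau\tau}+W\phi=0$ and vanishes near $\tau_1$, which is impossible.
\end{proof}

\subsection{Proofs of the linear results}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{indices} and \eqref{indZ}, it remains to compare the indices of $\cL$ and $\cL_S$ on $Z_0$.

Suppose first that $\cC$ is finite. There is a direction with $\dot\theta=1$ and $\dot M=0$. Let $\psi_*\in Z_0$ be attached to it. On $Z_0\times\mathbb R$ consider the form
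\[
\mathcal G(\psi,a)=\langle\cL\psi,\psi\rangle-2a\langle\psi,\varsigma\rangle-c_0a^2=\cL_S[\psi]-c_0\Big(a+\frac{\langle\psi,\varsigma\rangle}{c_0}\Big)^2 .
\]
Its index is $n^u_{NSFP}+1$. On the other hand, \eqref{variations} gives
\[
\mathcal G(\phi+a\psi_*,a)=\langle\cL\phi,\phi\rangle-a^2\dot S\qquad(\phi\in Z_0),
\]
and $\dot S=\cC/\theta_0$. So its index is $n^u_{iso}+1$ if $\cC>0$, and $n^u_{iso}$ if $\cC\le0$.

Suppose next that $\cC=+\infty$. Then $M_\mu=0\ne M_\theta$. The function $\psi^\mu$ belongs to $Z_0$ and to the kernel of the form $\cL|_{Z_0}$. By \eqref{maxwell} and Lemma \ref{lem:angle}, $\langle\psi^\mu,\varsigma\rangle=S_\mu=\chi_\mu M_\theta\ne0$. Subtracting multiples of $\psi^\mu$ moves any negative subspace of $\cL|_{Z_0}$ into $\varsigma^\perp$ without changing the form. There $\cL_S$ and $\cL$ agree. Since $\cL_S\ge\cL$, the two indices are equal.
\end{proof}

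\begin{proof}[Proof of Corollary \ref{tpp}]
Note that $\cC=\theta\cJ/M_\mu$ when $M_\mu\ne0$.

(i) Parametrize the curve with tangent $(S_\theta,-S_\mu)$. Then $M'=\cJ$, and \eqref{maxwell} gives
\[
\chi_\mu M'-M_\mu\chi'=-S_\mu^2\le0 .
\]
If $S_\mu=0$, then $(\chi',M')=S_\theta(\chi_\mu,M_\mu)$. So $(\chi',M')$ never vanishes, and it has a unique argument $\omega_1\in[\omega-\pi,\omega]$, which is continuous.

We claim that $\lceil\omega_1/\pi\rceil=\lceil\omega/\pi\rceil-1$ exactly when $\cC\le0$. If $M_\mu\ne0$, both conditions say that $M'M_\mu\le0$. If $M_\mu=0$, both say that $S_\mu=0$ and $S_\theta<0$. Therefore
\[
n^u_{NSFP}=\lceil\omega_1/\pi\rceil-1 ,
\]
and (i) follows.

(ii) Parametrize the curve with tangent $(-M_\theta,M_\mu)$. Then $(\theta',E')=(M_\mu,\theta\cJ)$. Near a point where $M_\mu\ne0$, the number $n^u_{iso}$ is constant and $\cC=E'/\theta'$, so the claim follows from \eqref{count}. At a point where $M_\mu=0$ we have $E'=-\theta\chi_\mu M_\theta^2\ne0$. Near such a point, $n^u_{iso}$ increases by one exactly where $\chi_\mu M_\mu>0$, and this is exactly where $\cC\le0$. So $n^u_{NSFP}$ is constant there.
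\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Here $P=\theta p(\rho)$, with $p=\rho$ in case (a) and $p=\rho^{3/2}/(1+\sqrt\rho)$ in case (b). Assumptions (P1) and (P2) hold, and the stars do not depend on $c_v$. By scaling,
\begin{equation}\label{scaling}
M(\mu,\theta)=\theta^2M(\mu\theta,1)\ \text{ in (a)},\qquad M(\mu,\theta)=\theta^{3/2}M(\mu,1)\ \text{ in (b)}.
\end{equation}

There is a star for each $\mu>\rho_b$. Indeed, $F(y,\theta)\gtrsim y^2$ for bounded $y\ge0$. If $y$ stayed positive for all $r$, we would have $y(r)\ge\int_r^\infty m\,dr'/r'^2\ge m(r)/r$. Then $m'\gtrsim m^2$, and $m$ would blow up at a finite radius, which is absurd.

Put $a=p/\rho\in(0,1]$. The ratio $\Lambda/P_0$ equals $1$ in (a) and $(3-a)/2$ in (b). In both cases $b^2/c=P_0a/c_v$. If $c_v\le3$, it follows that $\Lambda+b^2/c\ge\frac43P_0$. Then $L_{ad}\ge0$ by \eqref{Lrad2}, so $n^u_{EP}=0$. For $\mu$ near $\rho_b$ we have $\Lambda\ge\frac43(P_0-p_e)$. Then $L\ge0$, so $\omega\le\pi$.

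Next let $\mu\to\infty$, with $\theta=1$ after scaling. Since $p'\to1$ at infinity, $F(y(0)+U,1)/\mu\to e^U$ in $C^1_{loc}(\mathbb R)$. Use the variable $x=\sqrt{4\pi\mu}\,r$. Then $y-y(0)$ converges locally uniformly to the radial solution of $\Delta U+e^U=0$, $U(0)=0$. Likewise $\psi^\mu/\psi^\mu(0)$ converges to the radial solution of $\Delta\psi+e^U\psi=0$, $\psi(0)=1$. It is classical that $x^2e^U\to2$ as $x\to\infty$ \cite[Chapter IV]{Cha}. Since $2>\frac14$, comparison with Euler's equation shows that $\psi$ changes sign infinitely often. Hence $\omega\to\infty$, and $n^u_{NSFP}\ge n^u_{iso}-1\to\infty$.

Given $k$, we can thus choose $\mu$ with $\omega=(k+1)\pi$. Then $n^u_{iso}=k$ and $M_\mu=0$, and \eqref{scaling} gives $M_\theta\ne0$. So $\cC=+\infty$ and $n^u_{NSFP}=k$ for every $c_v$. The index of $L_{ad}$ equals $k$ for small $1/c_v$ and $0$ for $1/c_v=1/3$. We show that it skips no value in between.

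For a radial field, the function $q$ of Lemma \ref{lem:angle} that corresponds to $\Psi\xi$ is $-4\pi r^2\rho_0\xi$. Also
\[
q^2\le\min(\tau,\tau_1-\tau)\,\|\Psi\xi\|_Z^2\lesssim r^3\rho_0\|\Psi\xi\|_Z^2 .
\]
Hence $\|\xi\|_X\lesssim\|\Psi\xi\|_Z$. So $L_{ad}$ extends to a bounded form on $Z_0$. This form is a compact perturbation of a coercive one, and it is norm continuous in $1/c_v$. An element of its kernel satisfies $\xi=O(r^{-1/2})$ near $0$, and
\[
\Sigma'=\frac{4P_0'}{r}\,\xi,\qquad \Sigma:=\Big(\Lambda+\frac{b^2}c\Big)\frac{(r^2\xi)'}{r^2}.
\]
Thus $\Sigma$ is continuous at $0$ and solves a Volterra equation, so it is determined by $\Sigma(0)$. The kernel has dimension at most one. Therefore the index jumps by at most one at a time.
\end{proof}

\section{Nonlinear stability under spherically symmetric perturbations}\label{s4}

In this section and the next we also assume:

\smallskip
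\noindent(P4) $\nu_1,\nu_2,\kappa,c_v$ are positive constants and $f=f_1(\rho)+\theta f_2(\rho)-c_v\theta\ln\theta$. The functions $p_i=\rho^2f_i'$ are $C^2$. If $p_e=0$, then $|p_i^{(j)}|\lesssim\rho^{\gamma-j}$ near $\rho=0$ for $j\le2$.

\smallskip
Thus $P=p_1(\rho)+\theta p_2(\rho)$. This includes barotropic laws and the two laws of Theorem \ref{sharp}. We write $n^u=n^u_{NSFP}$ and $\nu=\frac43\nu_1+\nu_2$.

\subsection{Formulation in Lagrangian coordinates}
We consider motions with the same mass $M$ as the fixed star. For $x\in[0,R]$, let $r(x,t)$ be the radius which encloses the mass $m(x)$. Put
\[
\xi=r-x,\quad v=r_t,\quad w=\frac{x^2}{r^2}v,\quad \vartheta=\theta-\theta_0,\quad J=\frac{r^2r_x}{x^2},\quad \Gamma=\frac{v_x}{r_x}+\frac{2v}r .
\]
Then $\rho=\rho_0/J$ and $J_t=\Gamma J$. The viscous heating is $\Phi=\nu_2\Gamma^2+\frac43\nu_1(v_x/r_x-v/r)^2$. System \eqref{NSFP} becomes
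\[
\rho_0\frac{x^2}{r^2}v_t=(\nu\Gamma-P)_x+\frac{x^4}{r^4}P_0',\qquad
c_vx^2\rho_0\vartheta_t=\kappa\Big(\frac{r^2\vartheta_x}{r_x}\Big)_x+x^2J(\Phi-\theta p_2\Gamma),
\]
with $\nu\Gamma-4\nu_1v/r=P-p_e$ and $\vartheta_x=0$ at $x=R$.

We integrate both equations in $x$. Write $\dv w=w_x+2w/x$ and
\[
I_1w=\int_x^R\rho_0w\,dy,\qquad I_2\vartheta=\frac1{x^2}\int_0^xy^2\rho_0\vartheta\,dy .
\]
The equations and the boundary conditions together are equivalent to
\begin{align}
\xi_t&=v,\label{e1}\\
\partial_tI_1w&=-\nu\Gamma+4\nu_1\frac{v(R)}{r(R)}+\mathcal P,\label{e2}\\
c_v\partial_tI_2\vartheta&=\kappa\frac{r^2\vartheta_x}{x^2r_x}+\mathcal H,\qquad c_v\partial_t(I_2\vartheta)(R)=\mathcal H(R)\label{e3}
\end{align}
on $[0,R]$, where
\[
\mathcal P=P-P_0+\int_x^R\Big(P_0'\Big(\frac{y^4}{r^4}-1\Big)-\frac{2\rho_0y^2v^2}{r^3}\Big)dy,\qquad
\mathcal H=\frac1{x^2}\int_0^xy^2J(\Phi-\theta p_2\Gamma)\,dy .
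\]
The use of a primitive of the momentum is borrowed from one-dimensional viscoelasticity \cite{Pego}.

Let $C^1_0=\{\xi\in C^1[0,R]:\xi(0)=0\}$. The state $z=(\xi,w,\vartheta)$ lies in
\[
\YY=C^1_0\times C^1_0\times C^1[0,R].
\]
We write $\|z\|$ for the norm of $\YY$ and $\|z\|_\infty$ for the uniform norm. No compatibility condition is imposed on the data. We embed $\YY$ into
\[
\XX=C^1_0\times C[0,R]\times C[0,R]\times\mathbb R\qquad\text{by}\qquad z\mapsto\big(\xi,I_1w,I_2\vartheta,(I_2\vartheta)(R)\big).
\]
Then \eqref{e1}--\eqref{e3} reads $z_t=\mathcal F(z)$. By (P4), $\mathcal F$ is a $C^2$ map from a neighborhood of $0\in\YY$ to $\XX$, and $\mathcal F(0)=0$. The components of $Az:=\mathcal F'(0)z$ are
\begin{equation}\label{A}
w,\quad -\nu\dv w+\frac{4\nu_1w(R)}R-\Lambda\dv\xi+b\vartheta-4\int_x^R\frac{P_0'\xi}{y}dy,\quad
\frac{\kappa\vartheta_x+\mathcal H_1}{c_v},\quad \frac{\mathcal H_1(R)}{c_v},
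\end{equation}
where $\mathcal H_1=-\theta_0x^{-2}\int_0^xy^2b\dv w\,dy$. An integration by parts and \eqref{sizes} give $\|\mathcal H_1\|_\infty\lesssim\|w\|_\infty$.

The energy and the entropy are the $C^2$ functions
\[
E(z)=4\pi\int_0^Rx^2\rho_0\Big(\frac{v^2}2+f_1(\rho)+c_v\theta-\frac mr\Big)dx+\frac{4\pi}3p_er(R)^3,\qquad
S(z)=4\pi\int_0^Rx^2\rho_0s\,dx .
\]
Expanding to second order and using \eqref{Lrad}, we obtain
\begin{gather}
E'(0)=\theta_0S'(0),\qquad S'(0)z=\ell(\xi)+\int_\Omega c\vartheta,\label{first}\\
\cQ(z):=(E-\theta_0S)''(0)[z,z]=\|w\|_X^2+L[\xi]+\|\vartheta\|_H^2 .\label{second}
\end{gather}

\subsection{Linear estimates and local existence}

\begin{lemma}\label{lem:A}
The operator $A$, with domain $\YY$, is sectorial in $\XX$. Its spectrum in $\{\Re\lambda>0\}$ consists of real semisimple eigenvalues of total multiplicity $n^u$.
\end{lemma}

\begin{proof}
Let $A_0z=(w,-\nu\dv w,\kappa\vartheta_x/c_v,0)$, and consider $(\lambda-A_0)z=G$ for $\Re\lambda\ge0$ and large $|\lambda|$. Up to positive constant factors, the second component is the problem of Lemma \ref{lem:res} with $U=-\lambda I_1w$. The fourth component becomes homogeneous after we subtract from $\vartheta$ a constant of size $O(\|G\|_\XX/|\lambda|)$. The last two components are then the problem of Lemma \ref{lem:res} with $U=\lambda I_2\vartheta$. The first component determines $\xi$. So $\lambda-A_0$ is invertible, and
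\begin{equation}\label{res}
|\lambda|\,\|z\|_\XX+\|z\|\lesssim\|(\lambda-A_0)z\|_\XX .
\end{equation}
By \eqref{A} and Ehrling's lemma, for every $\epsilon>0$,
\[
\|(A-A_0)z\|_\XX\lesssim\|\xi\|_{C^1}+\|z\|_\infty\le\epsilon\|z\|+C_\epsilon\|z\|_\XX .
\]
Hence \eqref{res} also holds for $A$, with $\lambda-A$ invertible. This implies that $A$ is sectorial.

For $\Re\lambda>0$, the map $\lambda-A:\YY\to\XX$ is a compact perturbation of
\[
z\mapsto\big(\lambda\xi-w,\ \nu\dv w+\Lambda\dv\xi,\ -\kappa\vartheta_x/c_v,\ \vartheta(0)\big).
\]
This map is an isomorphism, because $\nu\lambda+\Lambda$ does not vanish. So the spectrum in the right half plane consists of eigenvalues. Testing the second component with $x^2\dv\phi$ and the third with $x^2\phi_x$ shows that $z_t=Az$ is the radial weak form of \eqref{lin} for $C^1$ functions.

It remains to check that each unstable mode of Section \ref{s3} is $C^1$. Such a mode is radial, with $\xi,x\xi_x\in L^2(0,R)$ and $\vartheta\in H^1(\Omega)$. Then $\Delta\vartheta\in L^2(\Omega)$, so $\vartheta$ is continuous. The momentum equation reads
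\[
\big((\nu\lambda+\Lambda)\dv\xi-b\vartheta\big)_x=(\lambda^2\rho_0+4P_0'/x)\,\xi\in L^2(0,R).
\]
So $\dv\xi$ is continuous, and hence so is $\Delta\vartheta$. Thus $(\xi,\lambda\xi,\vartheta)\in\YY$.
\end{proof}

For a Banach space $\mathbb B$, let $\mathcal E_T(\mathbb B)$ be the space of functions $z:(0,T]\to\mathbb B$ with finite norm
\[
\sup_{0<t\le T}\|z(t)\|_{\mathbb B}+\sup_{0<\epsilon<T}\epsilon^{1/2}[z]_{C^{1/2}([\epsilon,T];\mathbb B)} .
\]
We use the maximal regularity theorem for sectorial operators \cite[Section 4.3]{Lun}, which does not require a dense domain. It states that if $z(0)\in\YY$ and $G\in\mathcal E_T(\XX)$, then
\[
z(t)=e^{tA}z(0)+\int_0^te^{(t-t')A}G(t')\,dt'
\]
belongs to $\mathcal E_T(\YY)\cap C([0,T];\XX)\cap C^1((0,T];\XX)$ and solves $z_t=Az+G$. Moreover $\|z\|_{\mathcal E_T(\YY)}\lesssim\|z(0)\|+\|G\|_{\mathcal E_T(\XX)}$ for $T\le2$.

\begin{lemma}\label{lem:local}
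For small $z(0)\in\YY$ and $T\le2$, system \eqref{e1}--\eqref{e3} has a unique solution which is small in $\mathcal E_T(\YY)$. Its norm in this space is $O(\|z(0)\|)$, and
\[
z(1)=e^Az(0)+\mathcal R(z(0)),
\]
where $\mathcal R(0)=0$ and $\mathcal R$ has Lipschitz constant $O(\delta)$ on the ball of radius $\delta$. Along the solution $E$ is constant, and
\begin{equation}\label{entropy}
\frac{dS}{dt}=4\pi\int_0^Rx^2J\Big(\frac\Phi\theta+\frac{\kappa\vartheta_x^2}{r_x^2\theta^2}\Big)dx\gtrsim\int_0^R\big(x^2w_x^2+w^2+x^2\vartheta_x^2\big)dx .
\end{equation}
\end{lemma}

\begin{proof}
The map $\mathcal F-A$ is $C^2$ and vanishes to second order at $0$. So it sends the $\delta$-ball of $\mathcal E_T(\YY)$ to $\mathcal E_T(\XX)$ with Lipschitz constant $O(\delta)$. The contraction principle gives the first two assertions.

The energy and entropy identities come from the multipliers $r^2v$, $1$ and $1/\theta$. They are admissible for the following reason. For $t>0$, the functions $\rho_0w$ and $x^2\rho_0\vartheta$ are $C^1$ in time with values in the duals of $C^1_0$ and $C^1$. The functions $w,\vartheta$ are continuous in time with values in $C^1$, and $r$ is $C^1$ in time with values in $C^1$. So the chain rule follows by passing to the limit in difference quotients. Finally, $E$ and $S$ are continuous at $t=0$, where $\xi$ is continuous in $C^1$ and $w,\vartheta$ are continuous in the uniform norm.
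\end{proof}

By uniqueness, a solution can be continued as long as it stays small. For $t\ge1$ it then satisfies
\begin{equation}\label{holder}
[z]_{C^{1/2}([t-\frac12,t];\YY)}+[z_t]_{C^{1/2}([t-\frac12,t];\XX)}\lesssim\|z(t-1)\| .
\end{equation}
We shall combine this with the elementary inequality
\begin{equation}\label{interp}
\sup|\phi_t|\le2\epsilon^{-1}\sup|\phi|+\epsilon^{1/2}[\phi_t]_{C^{1/2}}\qquad(0<\epsilon\le\tfrac14),
\end{equation}
valid on any time interval of length $\frac12$.

\subsection{Nonlinear estimates for stability}
The first estimate takes the place of a spectral gap. Near a vacuum, the rate at which the density relaxes tends to zero, but the forcing tends to zero at the same rate.

\begin{lemma}\label{lem:upgrade}
Every solution on $[0,T]$ with $\sup\|z\|$ small enough satisfies
\[
\sup_{[0,T]}\|z\|\lesssim\|z(0)\|+\sup_{[0,T]}\|z\|_\infty .
\]
The smallness threshold and the constant do not depend on $T$.
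\end{lemma}

\begin{proof}
Put $N=\sup\|z\|$, $N_0=\sup\|z\|_\infty$ and
\[
\zeta=\nu\ln J+I_1w-4\nu_1\ln\frac{r(R)}R=\nu\ln J+O(N_0).
\]
By \eqref{e2}, $\zeta_t=\mathcal P$. By \eqref{sizes}, the integrand in $\mathcal P$ is $O(\rho_0N_0)$, so the integral is $O(\Lambda N_0)$. The mean value theorem gives $P-P_0=-k\ln J+O(\Lambda N_0)$ with $k(x,t)\sim\Lambda(x)$. Therefore, for each $x<R$,
\[
\zeta_t=-\frac k\nu\big(\zeta+O(N_0)\big),\qquad k>0,
\]
with a bound uniform in $x$ and $t$. Hence $|\zeta(x,t)|\le\max\{|\zeta(x,0)|,CN_0\}$. Since $r^3=3\int_0^xy^2J\,dy$, we get
\[
\|\xi(t)\|_{C^1}\lesssim\|z(0)\|+N_0 .
\]
For $t\le1$ we have $\|z(t)\|\lesssim\|z(0)\|$. For $t\ge1$, \eqref{holder} and \eqref{interp} bound $\partial_tI_1w$ and $\partial_tI_2\vartheta$ by $C(\epsilon^{-1}N_0+\epsilon^{1/2}N)$. Now use $z_t=Az+O(N^2)$ and \eqref{A} to estimate $\dv w$ and $\vartheta_x$. This gives
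\[
N\lesssim\|z(0)\|+\epsilon^{-1}N_0+\epsilon^{1/2}N+N^2 .
\]
For small $\epsilon$ and $N$, the last two terms are absorbed.
\end{proof}

\begin{lemma}\label{lem:relax}
Let $\delta$ be small. Let $z^k$ be solutions on $[0,1]$ with $\sup\|z^k\|\le\delta$ and $S(z^k(1))-S(z^k(0))\to0$. Then a subsequence of $z^k(1)$ converges uniformly to the state of a star of mass $M$, whose parameters lie within $O(\delta)$ of those of the fixed star. Along this subsequence, $E$ and $S$ converge to their values at the limit star.
\end{lemma}

\begin{proof}
By \eqref{holder}, the last integral in \eqref{entropy} tends to zero uniformly for $t\in[\frac12,1]$. With the $C^1$ bound, this shows that $w^k$ and the oscillation of $\vartheta^k$ in $x$ tend to zero uniformly on that time interval. Then $\partial_tI_1w^k\to0$ uniformly, by \eqref{interp}.

Now set $t=1$ and pass to a subsequence. We may assume that $\xi^k$ converges uniformly, that $\vartheta^k$ converges uniformly to a constant, and that $\Gamma^k\to0$ almost everywhere. By \eqref{e2}, $\mathcal P^k\to0$ almost everywhere. Since $P_\rho>0$, the bounded sequence $J^k$ converges almost everywhere. Its limit $J$ is the Jacobian of the limit map $r$, and
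\[
P(\rho_0/J,\theta)=p_e-\int_x^RP_0'\,\frac{y^4}{r^4}\,dy .
\]
So $J$ is continuous on $[0,R)$, and this identity is the hydrostatic equation together with its boundary condition. The center density of the limit is $\rho_0(0)/J(0)$. The functions $E$ and $S$ converge by dominated convergence.
\end{proof}

The star is \emph{Lyapunov stable} if for each $\delta>0$, all solutions with sufficiently small data are global and satisfy $\|z(t)\|\le\delta$. It is \emph{isolated} if no other star with nearby parameters has the same mass and energy. By \eqref{variations}, the Jacobian of $(M,E)$ is $\theta\cJ$. So every star with $\cJ\ne0$ is isolated.

\begin{theorem}\label{thm:entropy}
Assume (P1)--(P4).

(i) An isolated star is Lyapunov stable if and only if $S(z)\le S(0)$ for all small $z\in\YY$ with $E(z)=E(0)$.

(ii) A star at which $E$ has a local extremum among the stars of the same mass is Lyapunov unstable, even if $n^u=0$.
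\end{theorem}

The instability half follows the classical invariance argument, which is used at the barotropic mass maximum in \cite{CLW3}.

\begin{proof}
Fix a small $\delta$. Suppose that a solution satisfies $\|z(t)\|\le\delta$ for all $t$. Then $S$ is bounded and nondecreasing along it. By Lemma \ref{lem:relax}, there is a nearby star with mass $M$, energy $E(z(0))$, and entropy at least $S(z(0))$.

In case (ii) there is no such star for the data $(0,0,\epsilon)$, where $\epsilon$ is a small constant of suitable sign. If the star is isolated, there is none for data with $E(z(0))=E(0)$ and $S(z(0))>S(0)$. This proves (ii) and the necessity in (i).

Conversely, let the star be isolated and a local entropy maximum. Suppose that $z^k(0)\to0$ and that $\|z^k\|$ first reaches $\delta$ at time $T_k$. Then $T_k>1$ for large $k$. Adding the constant $(E(0)-E(z^k(0)))/(c_vM)=o(1)$ to the temperature of $z^k(T_k)$ produces a state of energy $E(0)$. Hence
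\[
S(z^k(T_k))\le S(0)+o(1)=S(z^k(0))+o(1).
\]
So the entropy produced on $[0,T_k]$ tends to zero. Apply Lemma \ref{lem:relax} on $[t_k-1,t_k]$ for arbitrary $t_k\in[1,T_k]$. Each limit star has mass $M$ and energy $E(0)$, so it is the fixed star. Thus $\sup_{[0,T_k]}\|z^k\|_\infty\to0$. This contradicts Lemma \ref{lem:upgrade}.
\end{proof}

\section{Nonlinear instability and the invariant manifolds}\label{s5}

Let $\Pi^u$ be the spectral projection of $A$ for the right half plane, and let $\Pi^s=I-\Pi^u$. Then $\YY=\YY^u\oplus\YY^s$ with $\dim\YY^u=n^u$. By the spectral mapping theorem for analytic semigroups, $e^A$ has spectral radius at most one on $\YY^s$.

\subsection{Linear and nonlinear estimates}

\begin{lemma}\label{lem:positive}
For all $z\in\YY$,
\[
\cQ(z)\ge-C\big(\|\Pi^uz\|+|S'(0)z|\big)\|z\| .
\]
\end{lemma}

\begin{proof}
Let $\YY_0=\ker S'(0)$. The distance from $z$ to $\YY^s\cap\YY_0$ is $O(\|\Pi^uz\|+|S'(0)z|)$. So it suffices to prove that $\cQ\ge0$ on $\YY^s\cap\YY_0$.

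Let the amplitude tend to zero in the identities of Lemma \ref{lem:local}, and use \eqref{first} and \eqref{second}. We find that the linear flow conserves $S'(0)z$, and that
\[
\frac d{dt}\cQ=-2D[w]-2K[\vartheta].
\]
Integrating from $t=-\infty$ shows that $\YY^u\subset\YY_0$ and that $\cQ$ is negative definite on $\YY^u$. On $\YY_0$, the Cauchy--Schwarz inequality gives $\cQ(z)\ge L_S[\xi]$. So $n^-(\cQ|_{\YY_0})\le n^u$ by \eqref{indices}.

Suppose that $z\in\YY^s\cap\YY_0$ and $\cQ(z)<0$. There is $\epsilon>0$ such that $\cQ(z+z')<0$ for all $z'\in\YY^u$ with $\|z'\|\le\epsilon$. For these $z'$ we have $\cQ(e^{nA}(z+z'))<0$ for every $n\ge0$. For $\|z'\|\ge\epsilon$, the ratio $\|e^{nA}z\|/\|e^{nA}z'\|$ tends to zero uniformly. So the same inequality holds for these $z'$ when $n$ is large. Thus $\cQ\circ e^{nA}$ is negative definite on $\YY^u\oplus\mathbb Rz$. This contradicts the bound on the index.
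\end{proof}

\begin{lemma}\label{lem:apriori}
Let $\cJ\ne0$. Every solution on $[0,T]$ with $\sup\|z\|$ small enough satisfies
\[
\sup_{[0,T]}\|z\|\le C_*\big(\|z(0)\|+\|\Pi^uz(T)\|\big).
\]
The smallness threshold and $C_*$ do not depend on $T$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $z^k$ on $[0,T_k]$ with
\[
0<N_k:=\sup\|z^k\|\to0,\qquad \|z^k(0)\|+\|\Pi^uz^k(T_k)\|=o(N_k).
\]
By Lemmas \ref{lem:local} and \ref{lem:upgrade}, there are times $t_k\in[1,T_k]$ with $\|z^k(t_k)\|_\infty\gtrsim N_k$.

Conservation of energy and \eqref{first} give $S'(0)z^k(t)=o(N_k)$, uniformly in $t$. By Lemma \ref{lem:positive}, $\cQ(z^k(T_k))\ge-o(N_k^2)$. Expanding $E-\theta_0S$ at $0$, we get
\[
\theta_0\big(S(z^k(T_k))-S(z^k(0))\big)=\tfrac12\cQ(z^k(0))-\tfrac12\cQ(z^k(T_k))+o(N_k^2)\le o(N_k^2).
\]
Apply the first paragraph of the proof of Lemma \ref{lem:relax} to $z^k/N_k$ on $[t_k-\frac12,t_k]$. Along a subsequence, $z^k(t_k)/N_k$ converges uniformly, and weak-$*$ in $W^{1,\infty}$, to a nonzero limit $(\xi,0,\vartheta)$ with constant $\vartheta$. Also $\partial_tI_1w^k(t_k)/N_k\to0$. By \eqref{A} and \eqref{first}, the limit satisfies
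\[
\Lambda\dv\xi+4\int_x^R\frac{P_0'\xi}y\,dy=b\vartheta,\qquad \ell(\xi)+c_0\vartheta=0 .
\]
Multiply the first equation by $x^2\dv\phi$, with $\phi\in C^1_0$, and integrate. Formula \eqref{Lrad} is valid for Lipschitz fields, so $L[\xi,\phi]=\vartheta\ell(\phi)$. With the second equation, this says that $\Psi\xi$ lies in the kernel of $\cL_S$ on $Z_0$. By Lemma \ref{lem:kernel}, $\Psi\xi=0$. Hence $\xi=0$ and $\vartheta=0$, a contradiction.
\end{proof}

\subsection{The stable and unstable manifolds}

\begin{theorem}\label{thm:manifolds}
Assume (P1)--(P4). Every star with $n^u>0$ is Lyapunov unstable.

If $\cJ\ne0$, there are constants $\delta>\delta'>0$, a Lipschitz graph $\mathcal M^s$ over $\YY^s$ of codimension $n^u$, and a Lipschitz graph $\mathcal M^u$ over $\YY^u$ of dimension $n^u$. Both pass through $0$, and the following holds whenever $\|z(0)\|\le\delta'$.
\begin{itemize}
\item[(a)] If $z(0)\in\mathcal M^s$, the solution is global and $\|z(t)\|\lesssim\|z(0)\|$. As $t\to\infty$, it converges uniformly on $[0,R]$ to the unique nearby star with mass $M$ and energy $E(z(0))$.
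\item[(b)] If $z(0)\notin\mathcal M^s$, then $\|z(t)\|>\delta$ for some $t>0$.
\item[(c)] $z(0)\in\mathcal M^u$ if and only if there is a solution on $(-\infty,0]$ which ends at $z(0)$, satisfies $\|z(t)\|\le\delta$, and tends to $0$ in $\YY$ as $t\to-\infty$.
\end{itemize}
In particular, if $n^u=0$ and $\cJ\ne0$, then (a) applies to all small data.
\end{theorem}

\begin{proof}
\textbf{(Step 1).} We construct the graphs by the Lyapunov--Perron method. Compose $\mathcal R$ with the radial retraction onto the ball of radius $\delta$. The new map, still called $\mathcal R$, has global Lipschitz constant $O(\delta)$. Fix $\beta>1$ smaller than every eigenvalue of $e^A|_{\YY^u}$.

A sequence $(z_n)_{n\ge0}$ with $\sup\beta^{-n}\|z_n\|<\infty$ is an orbit of $e^A+\mathcal R$ if and only if
\[
z_n=e^{nA}\Pi^sz_0+\sum_{j=0}^{n-1}e^{(n-1-j)A}\Pi^s\mathcal R(z_j)-\sum_{j\ge n}e^{(n-1-j)A}\Pi^u\mathcal R(z_j).
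\]
For given $\Pi^sz_0$, the right side is a contraction in the weighted norm, with constant $O(\delta)$. So the initial points of these orbits form a graph $\mathcal M^s$ over $\YY^s$ with Lipschitz constant $O(\delta)$. This graph contains $0$ and is forward invariant under $e^A+\mathcal R$.

In the same way, the orbits $(z_n)_{n\le0}$ with $\sup\beta^{-n}\|z_n\|<\infty$ are the solutions of
\[
z_n=e^{nA}\Pi^uz_0-\sum_{j=n}^{-1}e^{(n-1-j)A}\Pi^u\mathcal R(z_j)+\sum_{j<n}e^{(n-1-j)A}\Pi^s\mathcal R(z_j).
\]
Their end points form a Lipschitz graph $\mathcal M^u$ over $\YY^u$, and $\|z_n\|\lesssim\beta^n\|z_0\|$. For small $z_0\in\mathcal M^u$ the retraction is never used, so we obtain a true solution which tends to $0$ as $t\to-\infty$. This proves the instability when $n^u>0$, and one implication in (c).

A forward solution with $\|z(t)\|\le\delta$ for all $t$ gives a bounded orbit of $e^A+\mathcal R$. So it starts on $\mathcal M^s$, which proves (b).

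\textbf{(Step 2).} Let $\cJ\ne0$ and $z(0)\in\mathcal M^s$, with $\|z(0)\|\le\delta'$ and $\delta'\le\delta/(2C_*)$. Suppose that $\|z\|\le\delta$ on $[0,T-1]$ for an integer $T\ge1$. Then the solution extends to $[0,T]$, with $N:=\sup_{[0,T]}\|z\|\lesssim\delta$ and $z(T)\in\mathcal M^s$. Hence $\|\Pi^uz(T)\|\lesssim\delta N$. For small $\delta$, Lemma \ref{lem:apriori} gives
\[
N\le2C_*\|z(0)\|\le\delta .
\]
By induction this bound holds for all time.

The entropy is then bounded and nondecreasing. By Lemma \ref{lem:relax}, every sequence $t_k\to\infty$ has a subsequence along which $z(t_k)$ converges uniformly to a nearby star with mass $M$ and energy $E(z(0))$. Since $\cJ\ne0$, this star is unique by the inverse function theorem. This proves (a).

\textbf{(Step 3).} Let $z$ be a backward solution as in (c). Apply Lemma \ref{lem:apriori} on $[-k,n]$ and let $k\to\infty$. This gives $\|z(n)\|\le C_*\|\Pi^uz(n)\|$ for all integers $n\le0$. Therefore
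\[
\Pi^uz(n+1)=e^A\Pi^uz(n)+O\big(\delta\|\Pi^uz(n)\|\big).
\]
Use a Euclidean norm $|\cdot|$ on $\YY^u$ in which a basis of eigenvectors is orthonormal. For small $\delta$ we get $|\Pi^uz(n+1)|\ge\beta|\Pi^uz(n)|$. So $\|z(n)\|\lesssim\beta^n$, and $z(0)\in\mathcal M^u$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:upgrade}, the instabilities in Theorems \ref{thm:entropy} and \ref{thm:manifolds} already occur in the uniform norm of displacement, velocity and temperature. For a barotropic gas $\cJ=Ms_\theta M_\mu$, so the condition $\cJ\ne0$ is the condition $M_\mu\ne0$ of \cite{CLW1}.
\end{remark}

\appendix
\section{A resolvent estimate in the uniform norm}

Recall that $\rho_0$ is continuous on $[0,R]$ and that $\rho_0\sim(R-x)^\alpha$ with $\alpha\ge0$. Let $(\partial_1,\partial_2)$ be either $(\partial_x,\dv)$ or $(\dv,\partial_x)$.

\begin{lemma}\label{lem:res}
Let $\Re\lambda\ge0$ with $|\lambda|$ large, and let $G\in C[0,R]$. The problem
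\[
\partial_1U=\lambda\rho_0w,\qquad \partial_2w=U-G,\qquad U(R)=0
\]
has a unique solution $U,w\in C^1[0,R]$ such that the function on which $\dv$ acts vanishes at $0$. It satisfies $\|U\|_\infty+\|w\|_{C^1}\lesssim\|G\|_\infty$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
In the first case, $w=x^{-2}\int_0^xy^2(U-G)\,dy$ and $U=-\lambda I_1w$. In the second case, $w$ is the primitive of $U-G$ with $(I_2w)(R)=0$, and $U=\lambda I_2w$. In both cases $\|w\|_{C^1}\lesssim\|U-G\|_\infty$, and $U$ solves a Fredholm equation of the second kind. So it suffices to prove the a priori bound on $U$.

Let $N=\|U\|_\infty=|U(x_0)|$. We may assume $N\ge\|G\|_\infty$. Put $k=(|\lambda|\rho_0)^{1/2}$, and define the length $\eta>0$ by
\[
|\lambda|\eta^2(R-x_0+\eta)^\alpha=1 .
\]
For large $|\lambda|$ we have $\eta\le R/10$. On $I=[0,R]\cap[x_0-2\eta,x_0+2\eta]$ we have $k\lesssim1/\eta$. The interval $I$ contains a subinterval $I'$ of length $\eta$ on which $k\sim1/\eta$ and $x\sim x_0+\eta$. Indeed, take $I'=[x_0+\eta,x_0+2\eta]$ if $x_0\le R/2$, and $I'=[x_0-2\eta,x_0-\eta]$ otherwise.

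Consider the weight $\varpi(x)=\exp(-|\int_{x_0}^xk|)$. Then $\varpi\sim1$ on $I$, and $\varpi\lesssim e^{-|x-x_0|/(C\eta)}$ on $[0,R]$. To check the second bound, note that $k\gtrsim1/\eta$ to the left of $x_0-\eta$. If $x>x_0+\eta$, then $R-x_0>\eta$, and $k\gtrsim1/\eta$ on the first half of $[x_0,x]$.

In both cases the equations give
\[
(x^2U\bar w)_x=x^2\big(\lambda\rho_0|w|^2+|U|^2-U\bar G\big).
\]
Multiply by $\varpi e^{-\frac i2\arg\lambda}$, integrate, and take real parts. We have $\cos(\frac12\arg\lambda)\ge2^{-1/2}$, while $|\varpi'||U||w|\le\frac12\varpi(k^2|w|^2+|U|^2)$. Therefore
\begin{equation}\label{weighted}
\int_0^Rx^2\varpi\big(k^2|w|^2+|U|^2\big)dx\lesssim\|G\|_\infty^2\,\eta\,(x_0+\eta)^2 .
\end{equation}

By \eqref{weighted}, $|w|\lesssim\eta N$ at some point of $I'$. Since $|w_x|\lesssim N$, the same bound holds on all of $I$. Hence $|\partial_1U|\lesssim N/\eta$ on $I$. It follows that $|U_x|\lesssim N/\eta$ for $|x-x_0|\le\eta$. When $\partial_1=\dv$, this requires the bound $|U/x|\lesssim N/\eta$. That bound is clear for $x\ge\eta/2$. For $x<\eta/2$ we have $[0,x]\subset I$, and it follows by integration.

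So $|U|\ge N/2$ for $|x-x_0|\le\eta/C$. The left side of \eqref{weighted} is then at least a constant multiple of $N^2\eta(x_0+\eta)^2$. We conclude that $N\lesssim\|G\|_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ant} V. A. Antonov, Most probable phase distribution in spherical star systems and conditions for its existence, \emph{Vestnik Leningrad. Univ.} 7 (1962), 135--146.

\bibitem{Bon} W. B. Bonnor, Boyle's law and gravitational instability, \emph{Mon. Not. R. Astron. Soc.} 116 (1956), 351--359.

\bibitem{Cha} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{Chav} P.-H. Chavanis, Gravitational instability of finite isothermal spheres, \emph{Astron. Astrophys.} 381 (2002), 340--356.

\bibitem{CLW1} M. Cheng, Z. Lin and Y. Wang, Turning point principle for the stability of viscous gaseous stars, arXiv:2301.07328.

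\bibitem{CLW2} M. Cheng, Z. Lin and Y. Wang, Secular instability and the turning-point principle for rigidly rotating viscous stars, arXiv:2609.10098.

\bibitem{CLW3} M. Cheng, Z. Lin and Y. Wang, Strong unstable manifolds and nonlinear instability of rigidly rotating viscous stars, arXiv:2612.25985.

\bibitem{CLW4} M. Cheng, Z. Lin and Y. Wang, Global stability and sharp energy decay for slowly rotating viscous stars, arXiv:2612.37244.

\bibitem{JT} J. Jang and I. Tice, Instability theory of the Navier--Stokes--Poisson equations, \emph{Anal. PDE} 6 (2013), 1121--1181.

\bibitem{Katz} J. Katz, On the number of unstable modes of an equilibrium, \emph{Mon. Not. R. Astron. Soc.} 183 (1978), 765--770.

\bibitem{Lam} K. M. Lam, A turning point principle for liquid Lane--Emden stars, arXiv:2607.24530.

\bibitem{LWZ} Z. Lin, Y. Wang and H. Zhu, Stability of non-isentropic gaseous stars, arXiv:2609.14250.

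\bibitem{LZ} Z. Lin and C. Zeng, Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars, \emph{Comm. Pure Appl. Math.} 75 (2022), 2511--2572.

\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{LXZ} T. Luo, Z. Xin and H. Zeng, On nonlinear asymptotic stability of the Lane--Emden solutions for the viscous gaseous star problem, \emph{Adv. Math.} 291 (2016), 90--182.

\bibitem{LBW} D. Lynden-Bell and R. Wood, The gravo-thermal catastrophe in isothermal spheres and the onset of red-giant structure for stellar systems, \emph{Mon. Not. R. Astron. Soc.} 138 (1968), 495--525.

\bibitem{Pego} R. L. Pego, Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability, \emph{Arch. Rational Mech. Anal.} 97 (1987), 353--394.

\bibitem{SB} M. C. Sormani and G. Bertin, Gravothermal catastrophe: the dynamical stability of a fluid model, \emph{Astron. Astrophys.} 552 (2013), A37.

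\bibitem{Vla} A. A. Vladimirov, The estimates for the number of the eigenvalues of abstract and differential operator functions, arXiv:math/0301129.

\end{thebibliography}

\end{document}
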